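\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Controlling excitable media of arbitrary size by biphasic pacing at a single site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local pacing can suppress irregular activity in an excitable medium, but
the known schemes rest on simulations, depend on the initial state and
lose their effect with distance. We remove these restrictions in the
slow-recovery limit of the Panfilov model. There a negative pulse
launches a wave back that follows the front and shortens the excitation
everywhere. For an explicit biphasic waveform we prove 1:1 conduction at
arbitrarily high frequency along a cable of any length. On a grid of any
size and shape, we prove that pacing one cell brings every state, with
any number of rotors, to a periodic state in which all waves come from
that cell. The required frequency does not depend on the size, while
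positive pulses can fail against a single rotor. The rotors are
entrained but not removed.
\end{abstract}

\maketitle

Excitable media can sustain activity without any external drive, in the
form of waves that rotate around a core or an obstacle. When many such
rotors compete, distant regions lose their coherence. In the heart this
kind of disorder is associated with fibrillation \cite{Gra98}, and the
standard remedy is a strong shock to the whole organ. It would be much
gentler to restore order with small currents from one electrode. In this
paper we prove, for the slow-recovery limit of a standard cardiac model,
that a periodic sequence of positive and negative pulses at one site can
impose its rhythm on a medium of any size, whatever its initial state.

Many low-amplitude methods act on the whole medium or on electrodes
spread across it \cite{Osi99,Sin01,Sri07,Lut11}. Local methods rely
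instead on the rule of thumb that the fastest source of waves takes over
\cite{Kri83,Xie99,DeC26}. Positive pulses are seldom fast enough
\cite{Sta02}, but stimuli of alternating sign have suppressed turbulence
in simulations \cite{Zha03,Bre04}. Breuer and Sinha \cite{Bre04} traced
this to a shortening of the refractory period, by up to one half, at the
electrode. They also found that the paced waves are increasingly blocked
with distance, and argued that far away the response cannot be faster
than the inverse refractory period. Later simulations showed that
success can depend on the moment when pacing starts \cite{Zhu06}. We know
of no proof of such control for all initial states.

We begin with the Panfilov equations \cite{Pan93},
\begin{equation}
\begin{array}{lll}
\partial e/\partial t &=& \nabla^2 e-f(e)-g,\\
\partial g/\partial t &=& \epsilon(e,g)(ke-g).
\end{array}
\label{pde}
\end{equation}
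The continuous function $f$ consists of the pieces $C_1e$, $a-C_2e$ and
$C_3(e-1)$, joined at $e_1$ and $e_2$. The rate $\epsilon$ is $1$ for
$e>e_2$, $0.3$ for $e<e_1$ with $g<1.8$, and $1/75$ otherwise. As in
Refs.~\cite{Sin01,Bre04}, $C_1=20$, $C_2=3$, $C_3=15$, $a=0.06$ and
$k=3$. We multiply $\epsilon$ by a small factor, measure lengths and
times in units of its inverse, and let the factor tend to zero. The
result is the standard interface description \cite{Kee80,Tys88}, which we
take as our model.

In this description each point is either excited, with $\dot g=G(g)$, or
unexcited, with $\dot g=-H(g)$. Here $G=1.2(2.5-g)$, while $H=0.345g$ for
$g<1.8$ and $H=1.15g/75$ above. The two branches end at
$g_{\min}=-0.052$ and $g_{\max}=2.45$, and $g$ stays in $[0,g_{\max}]$.
The velocity $c(g)$ of an interface between them obeys \cite{note1}
\begin{equation}
\ln\frac{g_{\max}-g}{g-g_{\min}}-\frac12\ln\frac{23}{24}=\Lambda(c),
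\label{speed}
\end{equation}
where $\Lambda$ is odd, has $\Lambda'>0$, and diverges at
$c=\pm2\sqrt3$. Thus $c$ decreases with $g$ and vanishes at
$g_*=1.212$. A {\em front} excites tissue at speed $c$ where $g<g_*$, and
a {\em back} de-excites it at speed $-c$ where $g>g_*$. An interface that
runs into the value $g_*$ waits until the tissue ahead has crossed it.
Interfaces meeting head-on annihilate, and tissue that reaches
$g_{\max}$ starts a back by itself. The rise from $g_*$ to $g_{\max}$
takes $\tau_{up}=2.71$ and the return takes $21.25$. Any cycle through
$g_{\max}$ therefore lasts longer than $\tau_{ref}=23.96$, which is close
to the period $23.4$ of the chaos in Ref.~\cite{Bre04}.

Number the interfaces passing a point by $j$, odd for fronts ($f$) and
even for backs ($b$), and let $t_j$ and $v_j$ be their times and speeds.
The speed fixes the value of $g$ at the interface, and hence two times:
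the {\em wait} $U_j(v)$ since $g$ last crossed $g_*$, and the {\em
return time} $R_j(v)$ until it crosses again. For a front these are the
integrals of $1/H$ and $1/G$ between that value and $g_*$, and for a back
those of $1/G$ and $1/H$. They vanish at $v=0$, increase with $v$, and
satisfy
\begin{equation}
t_{j+1}-t_j=R_j(v_j)+U_{j+1}(v_{j+1}).
\label{interval}
\end{equation}

To control the medium we choose a speed $\bar v$ and apply a square wave
whose positive and negative phases last
\begin{equation}
\tau_+=R_f(\bar v)+U_b(\bar v),\qquad \tau_-=R_b(\bar v)+U_f(\bar v).
\label{wave}
\end{equation}
We idealize the electrode as a site that is excited in the first phase
and unexcited in the second. In an isolated cell any amplitude above
$2.6$ forces these switches. They occur at times $T_j$, and we write
$\tau_j=T_{j+1}-T_j$ and $T=\tau_++\tau_-$. Equation~(\ref{wave}) matches
the speed of the backs to that of the fronts. We assume throughout that
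$\tau_+\le1/2$, which allows every period up to about $2.3$, a tenth of
$\tau_{ref}$. As $\bar v\to0$, $T$ vanishes in proportion to $\bar v$ and
$\tau_+/\tau_-\to H(g_*)/G(g_*)=0.27$.

Three properties of a single cell make this waveform work. Let
$r_j(u)=R_j(U_j^{-1}(u))$ be the return time after a wait $u$. First,
\begin{equation}
r_f(\tau_-)<\tau_+,\qquad r_b(\tau_+)<\tau_- .
\label{tongue}
\end{equation}
Indeed, the rise from $g_*$ to $1.8$ takes $0.508>\tau_+$, and below
$1.8$ both flows contract differences in $g$. The paced cycle turns at
two values on opposite sides of $g_*$. A cell started at $g_*$ in place
of either value is closer to that value after one period, and so lies on
the same side of $g_*$. This is Eq.~(\ref{tongue}). Second,
\begin{equation}
r_f(r_b(u))<u \qquad (0<u\le\tau_{up}).
\label{decay}
\end{equation}
To check this, let the wait $u$ raise $g$ to $g_b$. If $g_b\le1.8$, a
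further wait $r_b(u)$ below $g_*$ ends at $g_*^2/g_b$. This is nearer to
$g_*$ than $g_b$ is, and $G$ is larger there, which proves the claim. If
$1.8<g_b\le1.84$, then $r_b(u)<2.6$ and $r_f(2.6)<0.38<u$. If
$g_b>1.84$, then $u>0.557$, whereas $r_f<0.553$ always. Third, there are
constants $v_1,m_f,m_b>0$ with
\begin{equation}
R_j'(v)\le m_j\le U_{j+1}'(v)\qquad(0<v\le v_1).
\label{slopes}
\end{equation}
These derivatives equal $1/(G|c'|)$ for odd $j$ and $1/(H|c'|)$ for even
$j$, taken on opposite sides of $g_*$. It is therefore enough that
$G|c'|$ decreases and $H|c'|$ increases at $g_*$. Since $\Lambda''(0)=0$,
the logarithmic derivative of $|c'|$ there is
$(g_{\max}-g_*)^{-1}-(g_*-g_{\min})^{-1}=0.017$. Those of $G$ and $H$ are
$-0.78$ and $0.82$, so both conditions hold.

We now turn to one dimension, where the effect of the negative pulses
turns out to have unlimited range.

(I) {\em Pace one end of a cable of any finite length, initially
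unexcited and with any continuous profile of $g$. Then every point
eventually responds 1:1, and $t_j(x)-T_j\to x/\bar v$ uniformly in the
distance $x$.}

The tissue next to the electrode switches when the electrode is on the
other branch and $g$ is on the appropriate side of $g_*$. From its second
switch on, it does so either at some $T_j$, after a wait of at most
$\tau_{j-1}$, or later with no wait. By Eq.~(\ref{tongue}) it is then
ready at $T_{j+1}$. Hence $t_j(0)=T_j$ for all large $j$. Suppose now
that (I) holds up to $x=X$. We extend it to a layer $[X,X+h]$, with $h$
independent of $X$.

Once all the points ahead of it have crossed $g_*$, an interface needs at
most a time $\sigma$ to traverse the layer. Here $\sigma\to0$ with $h$,
because any fixed wait gives a fixed positive speed. Fronts come only
from the electrode, so their times $t_j(x)$ increase with $x$. The same
is true of late backs. The back entering at $X$ reaches $x$ within
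$0.56+\sigma$ of the front, while a back started at or beyond $x$ appears
at least $\tau_{up}$ after it. If $A_j$ is the longest wait of interface
$j$ in the layer, all points of $[X,x]$ have therefore returned to $g_*$
by the time $t_j(x)+r_j(A_j)$. It follows that
\begin{equation}
t_{j+1}(x)\le\max\{t_{j+1}(X),\,t_j(x)+r_j(A_j)\}+\sigma .
\label{layer}
\end{equation}
A wait cannot exceed $t_{j+1}(x)-t_j(x)$. The upper limits $A_f$ and
$A_b$ of $A_j$ thus satisfy
\[
\begin{array}{l}
A_b\le\max\{\tau_+,r_f(A_f)\}+\sigma,\\
A_f\le\max\{\tau_-,r_b(A_b)\}+\sigma .
\end{array}
\]
For $\sigma=0$, a value $A_b>\tau_+$ would give
$A_b\le\max\{r_f(\tau_-),r_f(r_b(A_b))\}$, contrary to
Eqs.~(\ref{tongue}) and (\ref{decay}). So $A_b\le\tau_+$, and then
$A_f\le\tau_-$. Since the $r_j$ are bounded and continuous, these bounds
hold for small $h$ with an error that vanishes with $h$. By
Eq.~(\ref{tongue}) there is then a $\gamma>0$ such that
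$r_j(A_j)+\sigma\le\tau_j-\gamma$ for large $j$. For the delay
$\ell_j=t_j(X+h)-t_j(X)$, Eq.~(\ref{layer}) now gives
$\ell_{j+1}\le\max\{\sigma,\ell_j-\gamma+o(1)\}$. Any initial delay is
therefore reduced to $\sigma$.

Let $E$ be the upper limit of
$\sup_x|t_j(x)-t_j(X)-(x-X)/\bar v|$ over the layer. We have just shown
that $E$ is small with $h$. The intervals between switches differ from
$\tau_j$ by at most $2E+o(1)$, and $g$ stays below $1.8$, where both
flows contract. The values of $g$ at the interfaces therefore approach
those of the paced cycle to within a fixed multiple of $E$. Consequently
$|1/v_j-1/\bar v|\le KE+o(1)$, with $K$ independent of $h$ and $X$.
Integrating $dt_j/dx=1/v_j$ gives $E\le KhE$, so $E=0$ if $Kh<1$.
Finitely many layers cover the cable, which proves (I). Curvature drops
out in the limit, so the same result holds for concentric waves.

To include rotors in two or three dimensions, we put the interface
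dynamics on a grid of spacing $\delta$. It may be any finite connected
graph, with any number of holes. A cell that switches sends an interface
along each of its edges, unless one is approaching on that edge, in which
case the leading one is cancelled. The $j$-th switch occurs as soon as
\begin{equation}
(t-a_j)\,v\ge\delta ,
\label{rule}
\end{equation}
or when $g$ reaches $g_{\max}$. Here $v$ is the speed allowed by the
cell's present value of $g$, and $a_j$ is the departure time of the
oldest interface approaching it. This is the first-order upwind form of
$|\nabla t_j|=1/v_j$. Crossing an edge takes at least $\delta/(2\sqrt3)$,
so only finitely many switches occur in a finite time.

Let $n_x$ count the switches of cell $x$, being odd when $x$ is excited.
Let $M_{xy}=-M_{yx}$ be the number of interfaces moving from $x$ to a
neighbor $y$. A switch of $x$ raises $M_{xy}$ by one, so
$q_{xy}=M_{xy}-n_x+n_y$ is a constant even integer. Apart from the
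interfaces present initially, $a_j(y)=\min_x t_{j-q_{xy}}(x)$. The sum
$Q=\sum M_{xy}=\sum q_{xy}$ around a closed loop is conserved, and a
rotor is a loop with $Q\ne0$. Let $\nu\ge0$ be the largest value of $Q$
per unit length over the loops that avoid the electrode. It is bounded by
the initial density of interfaces, whatever the size of the medium. For
example, $\nu\le1/\delta$ if no edge carries more than one. Finally, let
$v_*$ be the larger of $U_f^{-1}(\tau_-)$ and $U_b^{-1}(\tau_+)$. If
interface $j$ follows its predecessor within $\tau_{j-1}$, it cannot have
been started at $g_{\max}$, and its speed is at most $v_*$. Our main
result is the following.

(II) {\em Let $2\bar v\le v_1$ and
\begin{equation}
\nu\,v_*T<2 .
\label{cond}
\end{equation}
For every grid, every position of the electrode and every initial state
with this value of $\nu$, the times $t_j-T_j$ converge in each cell and
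$v_j\to\bar v$. After a finite time every interface descends from a
switch of the electrode.}

Both conditions hold once $T$ is short enough. The proof has three
steps. We first show that a single cell locks if $a_j-T_j$ converges. Its
late backs are not started at $g_{\max}$. Otherwise, after a front $j$,
we would have $t_{j+1}-a_{j+1}\ge\tau_{up}-\tau_++\delta/v_j-o(1)$. This
exceeds $\delta/(2\sqrt3)$, so Eq.~(\ref{rule}) would have acted earlier.
Hence $t_j=a_j+\delta/v_j$, and Eq.~(\ref{interval}) becomes
\begin{equation}
\frac{\delta}{v_{j+1}}-U_{j+1}(v_{j+1})
=\frac{\delta}{v_j}+R_j(v_j)-\tau_j+o(1).
\label{map}
\end{equation}
Choose $\eta>0$ with $R_j(\eta)+U_{j+1}(\eta)<\tau_j/2$. If $v_j$ and
$v_{j+1}$ are both at most $\eta$, then $\delta/v$ drops by at least
$\tau_j/3$ for large $j$. If either exceeds $\eta$, then $\delta/v_{j+1}$
is bounded by a constant. The speeds therefore stay away from zero.

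Take a subsequence of fixed parity along which $|v_{j+1}-\bar v|$
approaches its upper limit, with $v_j\to v$ and $v_{j+1}\to v'$. Then
$|v-\bar v|\le|v'-\bar v|$. Writing $U=U_{j+1}$ and $R=R_j$,
Eqs.~(\ref{wave}) and (\ref{map}) give
\begin{multline}
[U(v')-U(\bar v)]+\delta\,[1/\bar v-1/v']\\
=\delta\,[1/\bar v-1/v]-[R(v)-R(\bar v)].
\label{balance}
\end{multline}
Each bracket has the sign of the deviation of its speed from $\bar v$.
Suppose that $v'\ne\bar v$, so that also $v\ne\bar v$. If $v$ and $v'$
lie on the same side of $\bar v$, then
$|1/\bar v-1/v'|<|1/\bar v-1/v|$, and $v'$ is strictly nearer to
$\bar v$. If they lie on opposite sides, then
\[
|U(v')-U(\bar v)|<|R(v)-R(\bar v)| .
\]
For $v<2\bar v$, Eq.~(\ref{slopes}) bounds the right side above and the
left side below by $m_j|v-\bar v|$, which is impossible. For
$v\ge2\bar v$ we have $|v'-\bar v|<\bar v\le|v-\bar v|$. Every case is
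contradictory. Thus $v_j\to\bar v$, and $t_j-a_j\to\delta/\bar v$.

Second, we show that no rotor can run ahead of the pacing. Put
$\varphi=\nu\delta T/2$, so that Eq.~(\ref{cond}) reads
$\varphi<\delta/v_*$. Let $\theta(y)$ be the largest sum of
$q_{xx'}T/2-\varphi$ along a walk that avoids the electrode and ends at
$y$, the empty walk included. It is finite, since no closed walk has a
positive sum. Set $\theta=0$ at the electrode. Then
\[
\varphi_{xy}\equiv q_{xy}T/2+\theta(x)-\theta(y)\le\varphi
\]
on every edge that does not touch the electrode. We measure the $j$-th
switch of $y$ by the reduced time $\xi_j(y)=t_j(y)-T_j+\theta(y)$. On
this scale, the interface that $x$ sends to cause this switch departs at
$\xi_{j-q_{xy}}(x)-\varphi_{xy}$.

Choose $\xi_0$ below the reduced time of the first switch of every cell,
and below the reduced departure times of all interfaces present initially
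or sent by the electrode. Suppose that some switch has $\xi_j<\xi_0$, and
consider the earliest one. The previous switch of that cell had
$\xi_{j-1}\ge\xi_0$, so the two are less than $\tau_{j-1}$ apart, and the
speed is at most $v_*$. The interface departed at a reduced time of at
least $\xi_0-\varphi$. Hence
$\xi_j\ge\xi_0-\varphi+\delta/v_*>\xi_0$, a contradiction. All reduced
times are therefore bounded below.

Third, we enlarge the controlled region one cell at a time, in the order
of Dijkstra's algorithm \cite{Dij59}. Let $S$ be a set of cells,
containing the electrode, in which $\xi_j(x)$ is known to converge to
some $\bar\xi(x)$. Let $\alpha$ be the minimum of
$\bar\xi(x)-\varphi_{xy}$ over the edges leaving $S$, and let $y\notin S$
attain it. Let $\beta$ be the smallest lower limit of $\xi_j(z)$ over
$z\notin S$, counting it as infinite for a cell that stops switching. By
the second step $\beta>-\infty$. If $\beta$ is finite, take a cell and a
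subsequence with $\xi_j\to\beta$. Since $\xi_{j-1}\ge\beta-o(1)$, these
switches follow their predecessors within $\tau_{j-1}+o(1)$, and have
speeds at most $v_*+o(1)$. Their interfaces come either from $S$ or from
outside it, so
\[
\beta\ge\min\{\alpha,\ \beta-\varphi\}+\delta/v_* .
\]
Because $\varphi<\delta/v_*$, this forces $\beta\ge\alpha+\delta/v_*$.
Late interfaces sent to $y$ from outside $S$ thus depart at reduced times
of at least $\alpha+\delta/v_*-\varphi-o(1)$, which is later than
$\alpha$. So $y$ is eventually driven from $S$ alone, and its reduced
departure times converge to $\alpha$. By the first step $y$ locks and can
be added to $S$. Starting from the electrode we exhaust the grid. Each
cell is ultimately driven by cells added before it, which proves (II).

Condition (\ref{cond}) is nearly sharp. In a periodic state with all
speeds equal to $\bar v$, the time lag across any edge is at most
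$\delta/\bar v$, while the lags around a loop add up to $QT/2$. Such a
state therefore requires $\nu\bar vT\le2$. As $T\to0$ we have
$v_*/\bar v\to2$ and $\bar v\propto T$. For large $\nu$, the period that
we have shown to suffice is thus within a factor tending to $\sqrt2$ of
the longest period of Eq.~(\ref{wave}) that could produce this state.

The negative phase is essential. With positive pulses alone, the
electrode is an ordinary cell that can also be made to start a front
whenever it is unexcited with $g<g_*$. Call a state {\em controlled} if
it is periodic, every cell has one front and one back per period, and no
interface is handed around a closed circuit. The limit in (II) is of this
kind.

(III) {\em With positive pulses, every controlled state has period
$T>\tau_{ref}$. If $\delta\le2$ and a rotor encircles one elementary
square not containing the electrode, there is no controlled state.}

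For the first claim, trace any back to its origin. As there is no closed
circuit, it was started at $g_{\max}$, and the cycle of that cell lasts
longer than $\tau_{ref}$. For the second, note that a cycle confined to
$0.6\le g\le1.8$ lasts less than $4.1$. Every cell therefore has its
front at $g<0.6$ or its back at $g>1.8$. The left side of
Eq.~(\ref{speed}) equals $1.06$ and $-1.03$ at these values, and
$\Lambda(1)=0.96$, so that interface has speed above $1$. Its lag behind
any neighbor is then below $2$, by Eq.~(\ref{rule}). The lags of front
and back differ by at most the longest possible excitation, which lasts
less than $3.3$. The four front lags around the square thus add up to
less than $21.2$. Their sum is $|Q|T/2\ge T>\tau_{ref}$, a contradiction.

The proof of (II) uses the kinetics only through the monotonicity of $U$
and $R$, Eq.~(\ref{slopes}), the bound $\tau_+<\tau_{up}$, and the fact
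that a back at $g_{\max}$ is faster than any front. These also hold, for
short periods, in the slow limit of the excitable FitzHugh-Nagumo model
with a cubic $f$ and constant $\epsilon$. There $c$ is odd about $g_*$,
$G$ decreases and $H$ increases. No property of the grid other than
connectedness is needed.

Several ingredients of our argument are known. Repolarization that
travels away from a negative stimulus was reported in heart muscle by
Cranefield and Hoffman \cite{Cra58}. Trains with such triggered backs
belong to the classical dispersion relation \cite{Tys88}, and their
linear stability on a ring has been analyzed \cite{Cyt02}, as has the
unforced interface dynamics on a line \cite{Che21}. Osipov and Collins
\cite{Osi99} acted separately on fronts and backs, with pulses applied to
the whole medium. Maps similar to Eq.~(\ref{map}), with the back fixed by
a restitution curve, have been used to study conduction block
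\cite{Fox02}. The conservation of $Q$ goes back to Wiener and Rosenblueth
\cite{Wie46}, and averages over loops govern the activity of three-state
automata \cite{Gra18}. What is new here is the global convergence under
local pacing, with no restriction on frequency, size or initial state,
and its separation from what positive pulses can do.

Earlier accounts of biphasic stimulation place the benefit where the
current acts, whether in a large shock \cite{Kee99} or in weak pacing
\cite{Bre04}. In the present limit the back carries the benefit with it
and keeps every cell far below $g_{\max}$. This is why the bound
$\tau_{ref}^{-1}$ on the distant response, proposed in
Ref.~\cite{Bre04}, does not apply.

Our results have clear limits. They are theorems about the interface
model, and we have not proved control of Eq.~(\ref{pde}) at the rates
used in Ref.~\cite{Bre04}, where the passage of an interface is not short
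compared with our periods. In the limit a wave stalls instead of
breaking, so spiral breakup is absent and $Q$ is conserved. No stimulus
at the electrode can then remove a distant rotor, and rotation resumes
when pacing stops. Its removal requires the curvature effects that we
have neglected \cite{Pum10}. Statement (I) holds in the continuum, but
(II) is proved for each fixed $\delta$, with no bound on the time needed.
For rotors around obstacles, condition (\ref{cond}) does not involve
$\delta$. For a rotor around a single square it requires a wavelength
comparable to the grid spacing.

In conclusion, in the slow-recovery limit a biphasic electrode controls
both edges of each wave, and this control extends to any distance. A
waveform that matches the speeds of fronts and backs conducts 1:1 at
arbitrarily high frequency. On a grid of any size it replaces any initial
activity, however irregular, by periodic waves from a single cell, at a
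frequency set by the density of the rotors and not by their number.

\begin{thebibliography}{99}
\bibitem{Gra98} R. A. Gray, A. M. Pertsov and J. Jalife, Nature {\bf 392}, 75 (1998).
\bibitem{Osi99} G. V. Osipov and J. J. Collins, Phys. Rev. E {\bf 60}, 54 (1999).
\bibitem{Sin01} S. Sinha, A. Pande and R. Pandit, Phys. Rev. Lett. {\bf 86}, 3678 (2001).
\bibitem{Sri07} S. Sridhar and S. Sinha, arXiv:0711.1489; for a review see S. Sinha and S. Sridhar, arXiv:0710.2265.
\bibitem{Lut11} S. Luther {\em et al.}, Nature {\bf 475}, 235 (2011).
\bibitem{Kri83} V. I. Krinsky and K. I. Agladze, Physica D {\bf 8}, 50 (1983).
\bibitem{Xie99} F. Xie, Z. Qu, J. N. Weiss and A. Garfinkel, Phys. Rev. E {\bf 59}, 2203 (1999).
\bibitem{DeC26} T. De Coster {\em et al.}, arXiv:2603.05745.
\bibitem{Sta02} A. T. Stamp, G. V. Osipov and J. J. Collins, Chaos {\bf 12}, 931 (2002).
\bibitem{Zha03} H. Zhang, B. Hu and G. Hu, Phys. Rev. E {\bf 68}, 026134 (2003); see also H. Zhang {\em et al.}, Phys. Rev. Lett. {\bf 94}, 188301 (2005).
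\bibitem{Bre04} J. Breuer and S. Sinha, arXiv:nlin/0406047.
\bibitem{Zhu06} E. Zhuchkova, B. Radnaev and A. Loskutov, arXiv:nlin/0610020.
\bibitem{Pan93} A. V. Panfilov and P. Hogeweg, Phys. Lett. A {\bf 176}, 295 (1993).
\bibitem{Kee80} J. P. Keener, SIAM J. Appl. Math. {\bf 39}, 528 (1980).
\bibitem{Tys88} J. J. Tyson and J. P. Keener, Physica D {\bf 32}, 327 (1988).
\bibitem{note1}
At fixed $g$ the profile obeys $e''-ce'=f(e)+g$. Put
$s_i=(C_i+c^2/4)^{1/2}$, $\omega=(C_2-c^2/4)^{1/2}$ and
$\lambda=c/2+i\omega$. The exponential tails give the slopes
$(g-g_{\min})/(s_1-c/2)$ at $e_1$ and $(g_{\max}-g)/(s_3+c/2)$ at $e_2$.
In between, $y=e-(g+a)/C_2$ runs from $-(g-g_{\min})/C_2$ to
$(g_{\max}-g)/C_2$, and $Z=y'-\lambda^*y$ obeys $Z'=\lambda Z$. If this
part has width $w$, then
\[
e^{\lambda w}=-\frac{g_{\max}-g}{g-g_{\min}}\,
\frac{(s_3-i\omega)(s_1-c/2)}{(s_1+i\omega)(s_3+c/2)} .
\]
The phase gives
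$\omega w=\pi-\arctan(\omega/s_1)-\arctan(\omega/s_3)$, so $w$ is even in
$c$ and increases with $|c|$. The modulus gives Eq.~(\ref{speed}), with
\[
\Lambda=\frac{cw}{2}+\sinh^{-1}\frac{c}{2\sqrt{C_1}}
+\sinh^{-1}\frac{c}{2\sqrt{C_3}} .
\]
\bibitem{Dij59} E. W. Dijkstra, Numer. Math. {\bf 1}, 269 (1959).
\bibitem{Cra58} P. F. Cranefield and B. F. Hoffman, J. Gen. Physiol. {\bf 41}, 633 (1958).
\bibitem{Cyt02} E. Cytrynbaum and J. P. Keener, Chaos {\bf 12}, 788 (2002).
\bibitem{Che21} Y.-Y. Chen, H. Ninomiya and C.-H. Wu, SIAM J. Math. Anal. {\bf 53} (2021).
\bibitem{Fox02} J. J. Fox, R. F. Gilmour and E. Bodenschatz, Phys. Rev. Lett. {\bf 89}, 198101 (2002).
\bibitem{Wie46} N. Wiener and A. Rosenblueth, Arch. Inst. Cardiol. Mex. {\bf 16}, 205 (1946).
\bibitem{Gra18} J. Gravner, H. Lyu and D. Sivakoff, Ann. Appl. Probab. {\bf 28}, 3324 (2018).
\bibitem{Kee99} J. P. Keener and T. J. Lewis, J. Theor. Biol. {\bf 200}, 1 (1999).
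\bibitem{Pum10} A. Pumir {\em et al.}, arXiv:0902.3891.
\end{thebibliography}
\end{document}
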